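\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Esep}{\mathbf{E}^{\mathrm{sep}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cb}{C^{\bullet}}
\newcommand{\Bb}{B^{\bullet}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\chLT}{\chi_{\mathrm{LT}}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} \emph{#2}}
\DeclareMathOperator{\Hom}{Hom}
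\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\cores}{cor}

\title[Lubin-Tate Herr complexes]{Lubin-Tate Herr complexes via cochains of finite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kupferer and Venjakob that the $\varphi$-Herr complex of a Lubin-Tate $(\varphi,\Gamma)$-module computes Galois cohomology. It rests on one explicit homotopy and one geometric series. Their theorem on the $\psi$-Herr complex is then obtained by dualizing, without passing through Iwasawa cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Fontaine \cite{Fo} attached an \'etale $(\varphi,\Gamma)$-module $D$ to every $\Zp$-representation $V$ of the absolute Galois group of a $p$-adic field, and Herr \cite{He1} found that the Galois cohomology of $V$ can be read off from $D$. When the cyclotomic group $\Gamma\cong\Zp$ is generated by $\gamma$, it is the cohomology of a complex
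\[ 0\longrightarrow D\longrightarrow D\oplus D\longrightarrow D\longrightarrow 0 \]
built from $\varphi-1$ and $\gamma-1$. There is a second complex with the operator $\psi$ in place of $\varphi$, and the two are related by duality \cite{He2}. Kisin and Ren \cite{KR} carried Fontaine's construction over to Lubin-Tate towers, and Kupferer and Venjakob \cite{KV} did the same for Herr's complexes. This note reproves the two main theorems of \cite{KV} by a direct calculation with cochains.

Let $K|L|\Qp$ be finite extensions, for any prime $p$, and let $\OO$ be the ring of integers of $L$. Let $K_\infty$ be the compositum of $K$ with a Lubin-Tate extension of $L$, and put $H_K=G_{K_\infty}$ and $\Gamma_K=G_K/H_K$. Write $\Rep(G_K)$ for the category of finitely generated $\OO$-modules with a continuous linear $G_K$-action, and $\cD_K(V)$ for the $(\varphi,\Gamma_K)$-module of $V\in\Rep(G_K)$. Continuous cochains are denoted by $\Cb$. The $\varphi$-Herr complexes of a $(\varphi,\Gamma_K)$-module $M$ are
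\[ \cC_\varphi(\Gamma_K,M)=\Tot\bigl(\Cb(\Gamma_K,M)\xrightarrow{\varphi-1}\Cb(\Gamma_K,M)\bigr),
\qquad \cC_\varphi(M)=\bigl[M\xrightarrow{\varphi-1}M\bigr], \]
both starting in degree $0$.

\begin{thma}[{\cite[Theorem 5.1.11]{KV}; cf.\ Theorem \ref{thm:phi}}]\label{thmA}
For $V\in\Rep(G_K)$ and $M=\cD_K(V)$ there are isomorphisms
\[ \Cb(G_K,V)\cong\cC_\varphi(\Gamma_K,M),\qquad \Cb(H_K,V)\cong\cC_\varphi(M) \]
in the derived category $\mathbf{D}^+(\OO)$. They, and hence the induced isomorphisms on cohomology, are natural in $V$ and commute with restriction and corestriction.
\end{thma}

The difficulty is that $M$ is not a discrete $\Gamma_K$-module, even when $V$ is finite. The proof in \cite{KV}, which is modelled on that of Scholl \cite[Theorem 2.2.1]{Scho}, replaces $M$ by a tower of discrete quotients. These quotients have extra cohomology along finite extensions of $K_\infty$, which has to be bounded and then removed by Mittag-Leffler arguments in towers of spectral sequences. Other routes are known. Aribam and Kwatra \cite{AK} (under a hypothesis on $\Gamma_K$) and Pham \cite{Ph} treat Koszul versions of the Herr complex by Herr's method of effaceable $\delta$-functors, after extending the equivalence of categories to ind-objects. Marks \cite{Ma} recovers the isomorphisms for free $V$ from the cohomology of prismatic $F$-crystals. Comparisons of this kind can also be made through perfect period rings; see \cite{AI,KP} and, for Lubin-Tate towers, \cite{SV2}.

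We keep the topology of $M$ and enlarge the field instead. For finite $V$ consider
\[ \Bb=\varinjlim_{F}\Cb\bigl(\Gal(F_\infty|K),\cD_F(V)\bigr), \]
where $F|K$ runs through the finite Galois extensions. The proof consists of two observations.
\begin{enumerate}
\item Every term of this direct system is homotopy equivalent to $\Cb(\Gamma_K,M)$. One averages cochains against an element of trace one.
\item The map $\varphi-1$ is surjective on $\Bb$, with kernel $\Cb(G_K,V)$. Indeed, a continuous function on a profinite set is the sum of a function with small values, for which a geometric series gives a preimage, and a function with finitely many values, for which a preimage exists over a larger field $F$.
\end{enumerate}
This gives Theorem \ref{thmA} for finite $V$, and the general case follows by writing $V=\varprojlim V/\pi^mV$. No spectral sequence, effaceability argument or decompletion is needed, and the structure of $\Gamma_K$ plays no role. Since the comparison maps are inclusions of spaces of functions, their compatibilities can be checked on cochains.

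The ingredients are classical. Elements of trace one appear in the additive Hilbert 90 and in Tate's homotopy \cite[\S3.2]{Ta}; compare \cite[\S3]{SV2}, where that homotopy is applied to cochains of finite level on $H_L$. Lemma \ref{lem:average} is a relative form of it, obtained from the usual prism operator. That $\varphi-1$ is invertible near $0$ is also used in \cite{He1,Scho,KV}. In degree one, solving $(\varphi-1)b=x$ over an extension is the familiar way to turn a Herr cocycle into a Galois cocycle \cite{CC}. What we add is the combination of these devices in the complex $\Bb$, for which we know of no earlier account.

For the second theorem put $\Lambda_K=\OO[[\Gamma_K]]$ and $\tau=\chi_{\mathrm{cyc}}\chLT^{-1}$, and let $\cC_\psi(M)$ be the complex $M\xrightarrow{\psi-1}M$ in degrees $0$ and $1$. (In \cite{KV} the shift below is part of the notation $\cC_\psi$.)

\begin{thma}[{\cite[\S5.2]{KV}; cf.\ Theorem \ref{thm:psi}}]\label{thmB}
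For $T\in\Rep(G_K)$ and every finite extension $K'|K$ inside $K_\infty$ there is an isomorphism in $\mathbf{D}^+(\OO)$, natural in $T$,
\[ \cC_\psi\bigl(\cD_K(T(\tau^{-1}))\bigr)[-1]\Lotimes_{\Lambda_{K'}}\OO\cong\Cb(G_{K'},T). \]
\end{thma}

Like \cite{He2} and \cite{KV}, we use local Tate duality and the residue pairing, the latter in the form established in \cite{SV1}. The proof in \cite{KV} also requires Matlis duality, Nekov\'a\v{r}'s duality and descent theorems \cite{Ne}, and the description of Iwasawa cohomology from \cite{SV1}. We avoid these by using the geometric series once more: it shows that the continuous dual of $\cC_\varphi(M)$ is quasi-isomorphic to the algebraic dual, so that Theorem \ref{thmA} can be dualized directly. The $\Lambda_K$-linear comparison of $\cC_\psi$ with the Iwasawa complex, which \cite{KV} prove on the way, is neither used nor reproved here.

\section{Preliminaries}

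All complexes are complexes of $\OO$-modules, and all group actions are $\OO$-linear.

\subsection{On continuous cochains}

Let $G$ be a profinite group and $X$ a topological $G$-module. We use homogeneous cochains: $C^n(G,X)$ consists of the continuous $G$-equivariant maps $G^{n+1}\to X$, and
\begin{equation}\label{eq:d}
(df)(g_0,\dots,g_{n+1})=\sum_{i=0}^{n+1}(-1)^if(g_0,\dots,\widehat{g_i},\dots,g_{n+1}).
\end{equation}
Setting $g_0=1$ gives an isomorphism
\begin{equation}\label{eq:inhom}
C^n(G,X)\cong\mathrm{Map}_{\mathrm{cts}}(G^n,X),
\end{equation}
which commutes with inflation and with change of coefficients.

\begin{lem}\label{lem:average}
Suppose that $G$ acts continuously on a commutative topological $\OO$-algebra $S$, and continuously and semilinearly on a topological $S$-module $X$. Let $\Delta\subseteq G$ be a finite normal subgroup such that $\sum_{\delta\in\Delta}\delta(\theta)=1$ for some $\theta\in S$. Then the inflation map
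\[ \inf\colon\Cb(G/\Delta,X^\Delta)\longrightarrow\Cb(G,X) \]
is a homotopy equivalence.
\end{lem}

\begin{proof}
Extend each cochain $S$-multilinearly to finite formal sums $\sum a_g[g]$ with $a_g\in S$. The extension is equivariant for the action $\sigma(a[g])=\sigma(a)[\sigma g]$, and \eqref{eq:d} remains valid for arguments whose coefficients add up to $1$. Put
\[ \mu(g)=\sum_{x\in g\Delta}x(\theta)\,[x]. \]
Its coefficients add up to $1$, it depends only on $g\Delta$, and $\mu(\sigma g)=\sigma\mu(g)$. For $f\in C^n(G,X)$ define, with $\mu_i=\mu(g_i)$,
\begin{align*}
(\rho f)(g_0,\dots,g_n)&=f(\mu_0,\dots,\mu_n),\\
(hf)(g_0,\dots,g_{n-1})&=\sum_{i=0}^{n-1}(-1)^if(\mu_0,\dots,\mu_i,g_i,\dots,g_{n-1}).
\end{align*}
These functions are equivariant and are finite sums of continuous functions, and $\rho$ commutes with $d$. The cochain $\rho f$ factors through $(G/\Delta)^{n+1}$, so by equivariance its values lie in $X^\Delta$. If $f$ is inflated from $G/\Delta$, then $\rho f=f$, because $\mu(g)$ is supported on $g\Delta$. Thus $\rho$ is a projection onto the image of the injective map $\inf$.

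It remains to see that $hd+dh=1-\rho$. Expand $(hdf)(g_0,\dots,g_n)$ by \eqref{eq:d}. In the $i$-th summand, the terms omitting $\mu_i$ or $g_i$ are
\[ f(\mu_0,\dots,\mu_{i-1},g_i,\dots,g_n)-f(\mu_0,\dots,\mu_i,g_{i+1},\dots,g_n), \]
and their sum over $i$ telescopes to $(f-\rho f)(g_0,\dots,g_n)$. The term omitting $\mu_j$ with $j<i$ has sign $(-1)^{i+j}$, and the term omitting $g_j$ with $j>i$ has sign $(-1)^{i+j+1}$. These are exactly the terms of $(dhf)(g_0,\dots,g_n)$, with the opposite signs.
\end{proof}

\subsection{Cones and limits}

For an endomorphism $f$ of a complex $X$ put $\cC_f(X)=\Tot(X\xrightarrow{f-1}X)$, the two columns being in degrees $0$ and $1$. The long exact cohomology sequence and the five lemma give:
\begin{enumerate}
\item[(C1)] A quasi-isomorphism $X\to Y$ commuting with $f$ induces a quasi-isomorphism $\cC_f(X)\to\cC_f(Y)$.
\item[(C2)] If $f-1$ is surjective, then $\ker(f-1)\to\cC_f(X)$ is a quasi-isomorphism.
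\end{enumerate}
We also recall the standard homotopy limit argument.

\begin{lem}\label{lem:limit}
Let $(X_m)_{m\ge1}$ and $(Y_m)_{m\ge1}$ be towers of complexes with surjective transition maps. A zigzag of morphisms of towers between them, all of which are quasi-isomorphisms for each $m$, induces an isomorphism $\varprojlim X_m\cong\varprojlim Y_m$ in the derived category, naturally in the zigzag. No condition on the intermediate towers is required.
\end{lem}

\begin{proof}
For any tower $(Z_m)$, the transition maps define an endomorphism $s$ of $\prod Z_m$. By (C1) and the exactness of products, the functor $(Z_m)\mapsto\cC_s(\prod Z_m)$ turns the zigzag into a zigzag of quasi-isomorphisms. If the transition maps are surjective, so is $s-1$, and then $\varprojlim Z_m\to\cC_s(\prod Z_m)$ is a quasi-isomorphism by (C2).
\end{proof}

\section{Lubin-Tate \texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}

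\subsection{Notation}

Let $\pi$ be a prime element of $\OO$, and let $k=\OO/\pi$ have $q$ elements. Fix a Lubin-Tate group for $\pi$. Its endomorphism $[\pi](Z)\in Z\OO[[Z]]$ is congruent to $Z^q$ modulo $\pi$. Its torsion points generate the field $L_\infty$, and $\chLT$ identifies $\Gal(L_\infty|L)$ with $\OO^\times$. For a finite extension $F|L$ in $\overline{\mathbb{Q}}_p$ put $F_\infty=FL_\infty$, $H_F=G_{F_\infty}$ and $\Gamma_F=G_F/H_F$. Then $H_F$ is open in $H_L$ and $\Gamma_F$ is open in $\Gamma_L$. Unadorned tensor products are taken over $\OO$.

\subsection{The coefficient rings}

We recall the following from \cite[\S1]{KR} and \cite[\S\S1.5, 2.1, 3.1]{Schn}. Let $R=\OO[[\omega]]$, and let $\bA_L$ be the $\pi$-adic completion of $R[1/\omega]$. It embeds into the ring $W(\mathbb{C}_p^\flat)_L$ of ramified Witt vectors, as does the completion $\bA$ of its maximal unramified extension. The ring $\bA$ is a complete discrete valuation ring with prime element $\pi$, whose residue field $\Esep$ is a separable closure of $k((\omega))$. It has an $\OO$-algebra endomorphism $\varphi$ which lifts $x\mapsto x^q$ and acts on $R$ by $\omega\mapsto[\pi](\omega)$. It also has an action of $G_L$ which commutes with $\varphi$ and identifies $H_L$ with the Galois group of $\Esep|k((\omega))$. Thus $\bA_F=\bA^{H_F}$ is the finite unramified extension of $\bA_L$ with residue field $(\Esep)^{H_F}$, and every element of $\bA/\pi^m$ comes from some $\bA_F$.

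For the weak topology $\bA$ is a topological ring on which $\varphi$ and $G_L$ act continuously. The sets $\omega^nR+\pi^n\bA_L$ form a basis of neighbourhoods of $0$ in $\bA_L$. A finitely generated $\bA_F$-module is given the quotient topology from a finite free module. Maps between such modules which are linear, or semilinear over a continuous ring endomorphism, are continuous. It makes no difference whether one uses $\bA_F$ or $\bA_L$ to define this topology: by duality for the trace form, the coordinates for an $\bA_L$-basis of $\bA_F$ are of the form $x\mapsto\sum_{h\in H_L/H_F}h(ax)$, hence continuous.

\begin{lem}\label{lem:top}
Let $X$ be a finitely generated $\bA_L$-module.
\begin{enumerate}
\item We have $X=\varprojlim X/\pi^m$ topologically, and each map $X/\pi^{m+1}\to X/\pi^m$ has a continuous set-theoretic section.
\item Suppose that $X$ is torsion and carries a $\varphi$-semilinear endomorphism $\varphi$. Then $0$ has a basis of neighbourhoods consisting of $\varphi$-stable compact open $\OO$-submodules $U$ on which $\sum_{i\ge0}\varphi^i$ converges uniformly. In particular, $\varphi-1$ is a topological automorphism of each such $U$.
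\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $X$ is a finite product of copies of $\bA_L$ and of modules $(\OO/\pi^j)((\omega))$, and the first claim is clear for these. For the second, apply to each Laurent coefficient a section of $\OO/\pi^{m+1}\to\OO/\pi^m$ which maps $0$ to $0$.

(2) Let $\pi^mX=0$, and let $X_0$ be the $R$-span of a finite set of generators. The compact open submodules $\omega^nX_0$ form a basis of neighbourhoods of $0$, and $\varphi(X_0)\subseteq\omega^{-c}X_0$ for some $c$. Since $\varphi(\omega)\in\omega^q+\pi R$, the binomial formula gives $\varphi(\omega)^n\in\omega^{q(n-m)}R+\pi^mR$ for $n\ge m$. Hence
\[ \varphi(\omega^nX_0)\subseteq\omega^{q(n-m)-c}X_0\subseteq\omega^{n+1}X_0 \]
for all large $n$, and we may take $U=\omega^nX_0$ for any large $n$.
\end{proof}

\subsection{The modules attached to Galois representations}

For $V\in\Rep(G_K)$ and a finite extension $F|K$ put
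\[ \cD_F(V)=(\bA\otimes V)^{H_F}, \]
with $\varphi$ acting through the first factor. We use the following part of the Kisin-Ren equivalence (\cite[Theorem 1.6]{KR}; see \cite[Theorem 3.3.10]{Schn} for a detailed proof over $L$): \emph{the functor $\cD_F$ is exact, and $\cD_F(V)$ is a finitely generated $\bA_F$-module on which $\Gamma_F$ acts continuously.} If $F|K$ is Galois, then $G_K/H_F$ acts continuously on $\cD_F(V)$ as well, because it acts semilinearly and contains $\Gamma_F$ as an open subgroup. If $V$ is finite, then $\bA\otimes V=\bigcup_F\cD_F(V)$.

\begin{lem}\label{lem:AS}
The sequence $0\to V\to\bA\otimes V\xrightarrow{\varphi-1}\bA\otimes V\to0$ is exact.
\end{lem}

\begin{proof}
The map $x\mapsto x^q-x$ on $\Esep$ is surjective with kernel $k$. The case $V=\OO$ follows by successive approximation, and the general case by the flatness of $\bA$ over $\OO$.
\end{proof}

\section{Duality}

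This section is needed only for Theorem \ref{thmB}.

\subsection{The operator \texorpdfstring{$\psi$}{psi}}

The elements $1,\omega,\dots,\omega^{q-1}$ form a basis of $\bA$ over $\varphi(\bA)$, and also of $\bA_F$ over $\varphi(\bA_F)$. The operator $\psi$ on $\bA$ is defined by $\varphi\circ\psi=\pi^{-1}\Tr_{\bA|\varphi(\bA)}$. It commutes with $G_L$, so $\psi\otimes1$ restricts to an operator $\psi$ on $\cD_K(V)$. This satisfies $\psi(a\varphi(x))=\psi(a)x$, and is therefore the continuous operator used in \cite[\S3]{SV1} and \cite{KV}.

If $U\subseteq\cD_K(V)$ is an open $\OO$-submodule, so is $\bigcap_{\gamma\in\Gamma_K}\gamma U$, by compactness of $\Gamma_K$. Hence the complete module $\cD_K(V)$ is a projective limit of discrete torsion $\OO$-modules with continuous $\Gamma_K$-action. In particular it is a topological module over $\Lambda_K=\OO[[\Gamma_K]]$, and $\varphi$ and $\psi$ are $\Lambda_K$-linear.

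\begin{lem}\label{lem:ind}
Let $\Ind V=\OO[G_L]\otimes_{\OO[G_K]}V$. There is a natural $\Lambda_L$-linear isomorphism $\Lambda_L\otimes_{\Lambda_K}\cD_K(V)\cong\cD_L(\Ind V)$ which commutes with $\psi$.
\end{lem}

\begin{proof}
We have $\bA\otimes\Ind V=\bigoplus_{g\in G_L/G_K}g(\bA\otimes V)$. The $H_L$-orbits of summands form the $\Gamma_L$-set $\Gamma_L/\Gamma_K$, and the stabilizer of $\bA\otimes V$ in $H_L$ is $H_K$. So $x\mapsto\sum_{h\in H_L/H_K}hx$ identifies $\cD_K(V)$ with the $H_L$-invariants in the sum over one orbit, and $\cD_L(\Ind V)$ is the direct sum of the translates of these under $\Gamma_L/\Gamma_K$. This map is continuous and commutes with $\Gamma_K$ and $\psi$.
\end{proof}

\subsection{The residue pairing and local Tate duality}

For an $\OO$-module $X$ put $X^*=\Hom_\OO(X,L/\OO)$. This functor is exact. If $X$ is topological, let $X^\vee\subseteq X^*$ be the submodule of continuous maps. Groups act on both contragrediently. We quote two results.

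\begin{prop}[{\cite[\S3 and Remark 5.6]{SV1}}]\label{prop:res}
For finite $V\in\Rep(G_L)$, the residue pairing gives a natural $\Gamma_L$-equivariant topological isomorphism $\cD_L(V^*(\chLT))\cong\cD_L(V)^\vee$, under which $\psi$ is the transpose of $\varphi$.
\end{prop}

\begin{prop}[{Tate; \cite[(7.2.6)]{NSW}, \cite[Proposition 5.7]{SV1}}]\label{prop:tate}
For finite $T\in\Rep(G_L)$ and all $i\in\mathbb{Z}$, the cup product
\[ H^i(G_L,T)\times H^{2-i}(G_L,T^*(1))\longrightarrow H^2(G_L,(L/\OO)(1))\cong L/\OO \]
is a perfect pairing of finite $\OO$-modules.
\end{prop}

As $L/\OO$ is injective, the invariant map on $2$-cocycles extends to an $\OO$-linear map $t\colon C^2(G_L,(L/\OO)(1))\to L/\OO$, which we fix. It kills coboundaries. So $(a,b)\mapsto t(a\cup b)$ defines, with the usual signs, a morphism of complexes
\begin{equation}\label{eq:tate}
\Cb(G_L,T)\longrightarrow\Cb(G_L,T^*(1))^*[-2].
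\end{equation}
It is natural in the finite module $T$ and is a quasi-isomorphism by Proposition \ref{prop:tate}.

\section{Galois cohomology and the Herr complexes}

\subsection{The complex with \texorpdfstring{$\varphi$}{phi}}

To treat both parts of Theorem \ref{thmA} at once, let $G$ be either $G_K$ or $H_K$, and put $\Gamma=G/H_K$. Let $V\in\Rep(G_K)$ and $M=\cD_K(V)$, and write $\cC_\varphi(\Gamma,M)=\cC_\varphi(\Cb(\Gamma,M))$. If $\Gamma$ is trivial, the inclusion of $\cC_\varphi(M)$ in this complex is a quasi-isomorphism by (C1).

\begin{mydef}
For finite $V$, the complex of \textbf{cochains of finite level} is
\[ \Bb(G,V)=\varinjlim_F\Cb\bigl(G/H_F,\cD_F(V)\bigr), \]
where $F|K$ runs through the finite Galois extensions and the transition maps are inflations.
\end{mydef}

We regard its elements as functions $G^{n+1}\to\bA\otimes V$. The term for $F=K$ is $\Cb(\Gamma,M)$.

\begin{prop}\label{prop:key}
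Let $V$ be finite.
\begin{enumerate}
\item The inclusion $\Cb(\Gamma,M)\to\Bb(G,V)$ is a quasi-isomorphism.
\item The sequence $0\to\Cb(G,V)\to\Bb(G,V)\xrightarrow{\varphi-1}\Bb(G,V)\to0$ is exact.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $F$. The group $\Delta=H_K/H_F$ is the Galois group of the residue field extension of $\bA_F|\bA_K$, whose trace map is nonzero. So some $a\in\bA_F$ has trace $\sum_\delta\delta(a)\in\bA_K^\times$, and dividing $a$ by its trace gives an element $\theta$ of trace one. The map $x\mapsto\sum_\delta\delta(\theta x)$ is a continuous retraction of $\cD_F(V)$ onto $M$, so that $M=\cD_F(V)^\Delta$ topologically. By Lemma \ref{lem:average} with $S=\bA_F$, the map $\Cb(\Gamma,M)\to\Cb(G/H_F,\cD_F(V))$ is a quasi-isomorphism. Now use that direct limits are exact.

(2) By Lemma \ref{lem:AS}, a cochain killed by $\varphi-1$ takes values in the finite set $V$; being continuous, it lies in $\Cb(G,V)$. Conversely, a cochain in $\Cb(G,V)$ is locally constant, hence of finite level.

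For the surjectivity we use \eqref{eq:inhom}. Let $f\colon(G/H_F)^n\to\cD_F(V)$ be continuous, and choose $U\subseteq\cD_F(V)$ as in Lemma \ref{lem:top}(2). Modulo $U$ the function $f$ is locally constant and takes finitely many values. Lifting these values, we get
\[ f=c+u, \]
where $c$ is locally constant and $u$ is continuous with values in $U$. The function $u'=-\sum_{i\ge0}\varphi^i\circ u$ is continuous, and $(\varphi-1)u'=u$. By Lemma \ref{lem:AS}, the finitely many values of $c$ have preimages under $\varphi-1$ in $\cD_{F'}(V)$ for some finite Galois extension $F'|K$ containing $F$. Hence $c=(\varphi-1)c'$ for a locally constant function $c'$ with values in $\cD_{F'}(V)$. Then $c'+u'$ is a preimage of $f$ of level $F'$.
\end{proof}

For a finite extension $K'|K$, let $G'$, $\Gamma'$ and $M'$ be the corresponding objects for $K'$. On Herr complexes, \emph{restriction} is induced by the inclusions $\Gamma'\subseteq\Gamma$ and $M\subseteq M'$. \emph{Corestriction} is induced by the $\Gamma'$-equivariant map $\Tr=\sum_{h\in H_K/H_{K'}}h\colon M'\to M$, followed by corestriction from $\Gamma'$ to $\Gamma$.

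\begin{thm}\label{thm:phi}
For $V\in\Rep(G_K)$ there is an isomorphism $\Cb(G,V)\cong\cC_\varphi(\Gamma,M)$ in $\mathbf{D}^+(\OO)$, which is natural in $V$ and commutes with restriction and corestriction. The same holds for a discrete cofinitely generated $\OO$-module $V$ with continuous $G_K$-action, where now $M=\varinjlim\cD_K(V[\pi^m])$ has the direct limit topology.
\end{thm}

\begin{proof}
\step{1}{Finite coefficients.}
By Proposition \ref{prop:key}, (C1) and (C2), the natural inclusions
\begin{equation}\label{eq:roof}
\Cb(G,V)\longrightarrow\cC_\varphi\bigl(\Bb(G,V)\bigr)\longleftarrow\cC_\varphi(\Gamma,M)
\end{equation}
are quasi-isomorphisms.

\step{2}{Limits.}
For $V\in\Rep(G_K)$ we have $\cD_K(V/\pi^m)=M/\pi^m$, since $\cD_K$ is exact. By \eqref{eq:inhom} and Lemma \ref{lem:top}(1), the towers $\Cb(G,V/\pi^m)$ and $\cC_\varphi(\Gamma,M/\pi^m)$ have surjective transition maps, and their limits are $\Cb(G,V)$ and $\cC_\varphi(\Gamma,M)$. Apply Lemma \ref{lem:limit} to the diagrams \eqref{eq:roof} for the modules $V/\pi^m$.

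For cofinitely generated $V$, take the direct limit of the diagrams \eqref{eq:roof} for the modules $V[\pi^m]$. Continuous cochains commute with these limits, because a compact subset of a sequential direct limit of Hausdorff spaces along injections lies in one of the spaces.

\step{3}{Change of group.}
By the naturality of Step 2, it suffices to show that restriction and corestriction extend to maps between the diagrams \eqref{eq:roof} which are natural in the finite module $V$. We may use only those $F$ which contain $K'$ and are Galois over $K$. For restriction (to $G'$, or from $G_K$ to $H_K$) one simply restricts functions.

For corestriction, choose representatives for $G'\backslash G$ and let $r\colon G\to G'$ be the left $G'$-equivariant map sending them to $1$. On cochains, corestriction is given by
\begin{equation}\label{eq:cor}
(\cores f)(g_0,\dots,g_n)=\sum_{s\in G/G'}s\,f\bigl(r(s^{-1}g_0),\dots,r(s^{-1}g_n)\bigr),
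\end{equation}
see \cite[Chapter I, \S5]{NSW}. Since $r$ descends to $G/H_F\to G'/H_F$, the same formula defines a map $\Bb(G',V)\to\Bb(G,V)$, which commutes with $\varphi$ and with the left arrow of \eqref{eq:roof}.

For the right arrow, choose the representatives for $G'\backslash G$ above a set of representatives for $\Gamma'\backslash\Gamma$. This is possible because $G'\to\Gamma'$ is surjective. Then $r$ covers the analogous map $\bar r\colon\Gamma\to\Gamma'$. In \eqref{eq:cor} take $s=\sigma h$, where $\sigma$ runs through lifts of representatives for $\Gamma/\Gamma'$ and $h$ through $H_K/H_{K'}$. For $f\in C^n(\Gamma',M')$ the sum becomes
\[ \sum_{\bar\sigma\in\Gamma/\Gamma'}\bar\sigma\,\Tr f\bigl(\bar r(\bar\sigma^{-1}\bar g_0),\dots,\bar r(\bar\sigma^{-1}\bar g_n)\bigr), \]
where $\bar g$ is the image of $g$ in $\Gamma$. This is the corestriction on the Herr complex.
\end{proof}

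This proves Theorem \ref{thmA}. The next remark only serves to compare conventions with \cite{KV}.

\begin{rem}
Write $W=W(\mathbb{C}_p^\flat)_L$ and $W^+=W(\OO_{\mathbb{C}_p^\flat})_L$, and put $\bA^+=\bA\cap W^+$ and $Q_n=\bA/\omega^n\bA^+$ for $n\ge1$. In \cite[Theorem 5.1.11]{KV} the middle term of the comparison is a limit of the complexes $\cC_\varphi(G,Q_n\otimes V)$, where $V$ is finite and $Q_n\otimes V$ is discrete. The projections $\cD_F(V)\to Q_n\otimes V$ are continuous\footnote{It suffices that $\bA^+[1/\omega]\to\Esep$ be surjective, for then the kernel contains the $R$-span of a set of generators. An integral element $x\in\Esep$ is a root of a monic separable $k$-linear polynomial over $k[[\omega]]$, namely the one vanishing on the $k$-span of its conjugates. Lift this to a monic polynomial $\Phi$ in $\varphi$ over $R$. Modulo $\pi$, the operator $\Phi$ is surjective on $W^+$, $\bA$ and $W$, with the same kernel. By successive approximation it has the same kernel on these three rings, and this kernel contains a lift of $x$.} and induce a map
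\[ \cC_\varphi(\Bb(G,V))\longrightarrow\cC_\varphi(G,Q_n\otimes V) \]
compatible with the maps from both ends of \eqref{eq:roof}. It is a quasi-isomorphism. Indeed, $\varphi-1$ is bijective on $\omega^nW^+$ by the geometric series. It is then bijective on $\omega^n\bA^+$, as it is surjective on $\bA$ and its kernel on $W$ is $\OO$. So Lemma \ref{lem:AS} holds with the torsion-free module $Q_n\subseteq W/\omega^nW^+$ in place of $\bA$, and by (C2) the map from $\Cb(G,V)$ to the target is a quasi-isomorphism. Passing to limits as in Step 2, we see that the arrows displayed in \cite[Theorem 5.1.11]{KV} are quasi-isomorphisms and define the same isomorphism as ours.
\end{rem}

\subsection{The complex with \texorpdfstring{$\psi$}{psi}}

\begin{lem}\label{lem:dual}
Let $V\in\Rep(G_L)$ be finite and $M=\cD_L(V)$, and let $\varphi^*$ be the transpose of $\varphi$. The inclusion $\cC_{\varphi^*}(M^\vee)\to\cC_{\varphi^*}(M^*)$ is a quasi-isomorphism of complexes of $\Lambda_L$-modules.
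\end{lem}

\begin{proof}
Choose $U\subseteq M$ as in Lemma \ref{lem:top}(2). Every linear map $U\to L/\OO$ extends to $M$, and a linear map on $M$ is continuous if and only if it is continuous on $U$. Thus $M^*/M^\vee\cong U^*/U^\vee$. On this module $\varphi^*-1$ is bijective, since $\varphi-1$ is a topological automorphism of $U$.
\end{proof}

\begin{thm}\label{thm:psi}
For $T\in\Rep(G_K)$ and every finite extension $K'|K$ inside $K_\infty$ there is an isomorphism in $\mathbf{D}^+(\OO)$, natural in $T$,
\[ \cC_\psi\bigl(\cD_K(T(\tau^{-1}))\bigr)[-1]\Lotimes_{\Lambda_{K'}}\OO\cong\Cb(G_{K'},T). \]
\end{thm}

\begin{proof}
\step{1}{Reduction to $K'=K=L$.}
Since $H_{K'}=H_K$, we have $\cD_{K'}=\cD_K$ and may assume $K'=K$. Now replace $(K,T)$ by $(L,\Ind T)$. The left side is unchanged by Lemma \ref{lem:ind}, because $\tau$ is a character of $G_L$ and $\Lambda_L$ is free over $\Lambda_K$. The right side is unchanged by Shapiro's lemma (applied to the modules $T/\pi^m$) and Lemma \ref{lem:limit}. We drop the index $L$ from now on.

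\step{2}{A free resolution.}
The ring $\Lambda$ is noetherian, so $\OO$ has a resolution $P$ by finitely generated free $\Lambda$-modules. Its twist $P^\iota$ by the involution $\gamma\mapsto\gamma^{-1}$ is another such resolution, and we use it to compute the derived tensor product.

Both $P$ and the completed standard resolution $\OO[[\Gamma^{\bullet+1}]]$ are projective resolutions of $\OO$ in the abelian category of profinite $\Lambda$-modules (cf.\ \cite{Br}). Fix a homotopy equivalence $P\to\OO[[\Gamma^{\bullet+1}]]$ in this category. We have $C^n(\Gamma,M)=\Hom^{\mathrm{cts}}_\Lambda(\OO[[\Gamma^{n+1}]],M)$ for discrete torsion modules $M$, hence also for their projective limits. For $M=\cD(V)$ we thus obtain a natural quasi-isomorphism
\begin{equation}\label{eq:P}
\cC_\varphi(\Gamma,M)\longrightarrow\cC_\varphi\bigl(\Hom_\Lambda(P,M)\bigr).
\end{equation}

\step{3}{Dualizing.}
Let $T$ be finite, and put $V=T^*(1)$, $M=\cD(V)$ and $N=\cD(T(\tau^{-1}))$. As $V^*(\chLT)=T(\tau^{-1})$, Proposition \ref{prop:res} identifies $(N,\psi)$ with $(M^\vee,\varphi^*)$. Moreover $M^*\otimes_\Lambda P^\iota=\Hom_\Lambda(P,M)^*$, since the terms of $P$ are finite free. The functors $-\otimes_\Lambda P^\iota$ and $(-)^*$ preserve quasi-isomorphisms. Writing $\simeq$ for a zigzag of quasi-isomorphisms which is natural in $T$, we get
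\begin{align*}
\cC_\psi(N)[-1]\otimes_\Lambda P^\iota
&\simeq\cC_{\varphi^*}(M^*)[-1]\otimes_\Lambda P^\iota&&\text{by Lemma \ref{lem:dual}}\\
&\cong\cC_\varphi\bigl(\Hom_\Lambda(P,M)\bigr)^*[-2]\\
&\simeq\cC_\varphi(\Gamma,M)^*[-2]&&\text{by \eqref{eq:P}}\\
&\simeq\Cb(G,V)^*[-2]&&\text{by \eqref{eq:roof}}\\
&\simeq\Cb(G,T)&&\text{by \eqref{eq:tate}.}
\end{align*}

For general $T$, again put $N=\cD(T(\tau^{-1}))$ and apply this zigzag to the modules $T/\pi^m$. Each term of $\cC_\psi(N/\pi^m)\otimes_\Lambda P^\iota$ is a finite direct sum of copies of $N/\pi^m$. So these complexes form a tower with surjective transition maps and limit $\cC_\psi(N)\otimes_\Lambda P^\iota$, and Lemma \ref{lem:limit} gives the isomorphism. In particular the left side has bounded cohomology, even if $P$ is unbounded, and so defines an object of $\mathbf{D}^+(\OO)$.
\end{proof}

\begin{rem}
If $\Gamma_{K'}\cong\Zp^d$ has generators $\gamma_1,\dots,\gamma_d$, the Koszul complex on the $\gamma_i-1$ resolves $\OO$ over $\Lambda_{K'}$. The left side of Theorem \ref{thm:psi} is then the Koszul complex of the commuting operators $\psi-1,\gamma_1-1,\dots,\gamma_d-1$ on $\cD_K(T(\tau^{-1}))$, placed in degrees $1-d,\dots,2$. This is the explicit $\psi$-Herr complex of \cite{KV}.
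\end{rem}

\begin{rem}
At the end of \cite{KV} the authors ask for a direct proof that, for finite $V$, the differentials of the $\varphi$-Herr complex are strict with closed image. Lemma \ref{lem:top}(2) provides one. Replacing $U$ by $\bigcap_\gamma\gamma U$, we may take the submodules $U\subseteq M$ to be $\Gamma$-stable. The subcomplexes $\cC_\varphi(\Gamma,U)$ are then acyclic by (C2), and they form a basis of open neighbourhoods of $0$ in each degree, for the compact-open topology. So every differential is an open map into the group of cocycles. Its image is therefore open, hence closed, in that closed subgroup. The same argument applies to the Koszul form of the complex.
\end{rem}

\end{document}
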